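\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Sections and cones via functional calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Shulman proved that a $\ast$-homomorphism from the cone over a separable C*-algebra to a quotient $B/I$ lifts to a contractive positive asymptotic homomorphism. We give a short proof with no generators and relations, no selection theorem and no estimates. It consists in substituting $1-u_t$ for the cone variable, where $u_t$ is a quasicentral approximate unit of $I$.

We also prove, by explicit formulas, the completely positive version of this result and Shulman's theorem on continuous sections of norm one.
\end{abstract}

\tableofcontents

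\section{Introduction}

A $\ast$-homomorphism into a quotient C*-algebra usually has no multiplicative lift, so one asks how much of its structure a lift can keep. Continuity can always be kept, by the Bartle--Graves theorem \cite{BG}, and Loring showed that this costs an arbitrarily small increase of the norm (see \cite[Section 3]{S}). Manuilov and Thomsen \cite{MT1, MT2} studied lifts that keep the algebraic operations asymptotically. In \cite{S} Shulman proved three theorems in these two directions and applied them to completely positive maps, traces and quasidiagonality. Here we give simpler proofs of all three.

\medskip

The first concerns sections.

\medskip

{\bf Theorem.} {\it (Theorem \ref{section}) Every surjective $\ast$-homomorphism $\pi$ admits a continuous, contractive, self-adjoint, positive section. It can be taken unital if $\pi$ is unital, and equivariant if $\pi$ is equivariant for actions of a compact group.}

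\medskip

\noindent The proof in \cite{S} establishes lower semicontinuity of a set-valued map by means of quasicentral approximate units, and then invokes Michael's selection theorem or its equivariant version. We correct an arbitrary continuous section by two formulas and take an average. The corrections are the usual ones for lifting a single element (see \cite{L}), and they depend continuously on that element.

\medskip

The central result is the lifting theorem for cones, which comes with a version for completely positive contractive (cpc) maps.

\medskip

{\bf Theorem.} {\it (Theorem \ref{cones}) For separable $A$, every $\ast$-homomorphism $f: CA\to B/I$ has a lift which is a contractive positive asymptotic homomorphism.}

\medskip

{\bf Theorem.} {\it (Theorem \ref{cp}) If in addition $f$ has a cpc lift, then the asymptotic homomorphism can be chosen to consist of cpc maps.}

\medskip

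In \cite{S} Theorem \ref{cones} is deduced from a presentation of $CA$ by homogeneous relations \cite{LS}, Davidson's order lifting theorem, and a lemma that uses Theorem \ref{section} to pass from generators to the whole algebra. For non-unital $A$ the proof also needs the noncommutative Tietze theorem and an extension theorem for sections. The more general homotopy lifting theorem of \cite{S2} rests on homogeneous relations as well. Earlier, Manuilov and Thomsen \cite[Lemma 2.1]{MT2} had lifted $f\oplus 0$ to an asymptotic homomorphism when $B/I$ is the corona of a stable algebra. Following Voiculescu \cite{V}, they discretize the contraction of the cone and compress by tridiagonal projections built from a doubly indexed, recursively chosen family of almost central elements.

Our proof uses none of these constructions. The lift is the composition of two $\ast$-homomorphisms
$$CA\xrightarrow{\ \theta\ } C(B/I)\xrightarrow{\ \Psi\ } C_b([1,\infty),B)/C_0([1,\infty),I),$$
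followed by a choice of representatives. Here $\theta$ is the standard null-homotopy of $f$, and $\Psi$ sends $g\otimes (b+I)$ to the class of $g(1-u_t)b$. Whether $A$ has a unit plays no role.

The formula for $\Psi$ is not new. On the suspension it is the Connes--Higson construction \cite{CH}, and the same algebraic argument appears, for cones, in Kirchberg's treatment of $\sigma$-ideals \cite{K}. The target algebra is the one used in \cite{S}, where generators are also cut down by $1-u_t$. What we add is the observation that $\Psi$ lifts evaluation at $1$ exactly, for every $t$, and that this alone proves Theorem \ref{cones}.

For Theorem \ref{cp}, \cite{S} develops two further lifting results, both relying on Arveson's theorem on limits of liftable maps. Instead we write down cpc representatives of $\Psi\circ\theta$, see (\ref{explicit}). Sums of this kind go back to \cite{A, V} and are used in \cite{MT2, FGT}. It is also known that the Connes--Higson construction takes semisplit extensions to completely positive asymptotic homomorphisms (see the introduction of \cite{MT1}). In our sum all the coefficients are functions of the single element $u_t$, which reduces the verification to one commutator estimate.

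No result of \cite{S} is used below. We do not repeat the applications given there, or reprove the auxiliary results that our arguments avoid.

\section{Preliminaries}

We write $q: B\to B/I$ for the quotient map and $|b|=(b^*b)^{1/2}$. Functional calculus is performed in the unitization $B^+$. As in \cite{S}, a possibly nonlinear map $s$ is {\it contractive} if $\|s(a)\|\le\|a\|$ for all $a$, {\it self-adjoint} if $s(a^*)=s(a)^*$ for all $a$, and {\it positive} if $s(a)\ge 0$ for all $a\ge 0$.

\bigskip

{\bf Asymptotic homomorphisms.}

\medskip

Maps $f_t: A\to B$, $t\in[1,\infty)$, form an {\it asymptotic homomorphism} if each function $t\mapsto f_t(a)$ is continuous and
\begin{equation}\label{defects}
f_t(\lambda a+\mu b)-\lambda f_t(a)-\mu f_t(b),\qquad f_t(ab)-f_t(a)f_t(b),\qquad f_t(a^*)-f_t(a)^*
\end{equation}
tend to $0$ as $t\to\infty$, for all $a,b\in A$ and $\lambda,\mu\in\mathbb C$. It is a {\it lift} of $f:A\to B/I$ if $q\circ f_t=f$ for every $t$.

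Put
$$Q=C_b([1,\infty),B)/C_0([1,\infty),I),$$
and let $[x_t]\in Q$ denote the class of a function $t\mapsto x_t$. Since we divide only by $I$-valued functions, for each $t$ there is a $\ast$-homomorphism $q_t: Q\to B/I$ that evaluates a representative at $t$ and applies $q$.

\bigskip

{\bf Cones.}

\medskip

The cone over $B$ is $CB=C_0((0,1],B)=C_0(0,1]\otimes B$. Functions on $(0,1]$ are extended by zero to $(-\infty,1]$. As $C_0(0,1]$ is commutative, the tensor product is the maximal one, so $\ast$-homomorphisms of the two factors with commuting ranges define a $\ast$-homomorphism of $CB$. The $\ast$-homomorphism $F\mapsto q\circ F$ has kernel $CI$ and dense range, so $CB/CI=C(B/I)$.

For $a\in CA$ and $r\in[0,1]$ define $a_r\in CA$ by $a_r(x)=a(rx)$. Each map $a\mapsto a_r$ is a $\ast$-homomorphism, and $r\mapsto a_r$ is a continuous path from $a_0=0$ to $a_1=a$.

\bigskip

{\bf Quasicentral approximate units.}

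\medskip

We use the following standard fact \cite[Section 1]{A}. Given $\epsilon>0$ and finitely many $b_j\in B$ and $x_j\in I$, there is a positive contraction $u\in I$ with $\|[u,b_j]\|<\epsilon$ and $\|(1-u)x_j\|<\epsilon$ for all $j$.

When $B$ is separable, fix dense sequences $(b_j)$ in $B$ and $(x_j)$ in $I$. Choose such an element $u_n$ for $j\le n$ and $\epsilon=n^{-3}$, and interpolate linearly. This gives a continuous path $u_t$, $t\in[1,\infty)$, of positive contractions in $I$ such that
\begin{equation}\label{qc}
\|[u_t,b]\|\to 0\quad (b\in B),\qquad \|(1-u_t)x\|\to 0\quad (x\in I).
\end{equation}
The rate of convergence matters only in Section \ref{cpsection}, where we use that
\begin{equation}\label{rate}
t^2\,\|[u_t,b_j]\|\to 0\quad\text{for every } j.
\end{equation}

\section{Contractive continuous sections}

The Bartle--Graves theorem \cite{BG} says that a bounded linear surjection of Banach spaces has a continuous section, that is, a continuous right inverse. We need no information about the norm of this section.

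\begin{theorem}\label{section}{\rm (\cite[Section 3]{S})}
Let $\pi:B\to D$ be a surjective $\ast$-homomorphism. There is a continuous, contractive, self-adjoint, positive section $s:D\to B$, which is unital if $\pi$ is unital (and $D\neq 0$). If a compact group $G$ acts continuously on $B$ and $D$ and $\pi$ is equivariant, then $s$ can be taken equivariant as well.
\end{theorem}

\begin{proof}
Let $s_0$ be any continuous section. In the unital case add the constant $1-s_0(1)\in\ker\pi$ to it, so that $s_0(1)=1$. With $h(x)=1/\max\{1,x\}$, define
\begin{align*}
s_1(d)&=s_0(d)-s_0(|d|)+\big|s_0(|d|)\big|,\\
s_2(d)&=s_1(d)\,h\big(|s_1(d)|/\|d\|\big)\quad\text{for } d\ne 0,\qquad s_2(0)=0,\\
s(d)&=\tfrac12\big(s_2(d)+s_2(d^*)^*\big).
\end{align*}
All three maps are sections, because $\pi$ commutes with functional calculus and $h(|d|/\|d\|)=1$. In the unital case all three send $1$ to $1$.

Since $x\,h(x/c)=\min\{x,c\}$ for $x\ge0$ and $c>0$, we have
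$$s_2(d)^*s_2(d)=\min\{|s_1(d)|,\|d\|\}^2\le\|d\|^2 .$$
Thus $s_2$ is contractive, and in particular continuous at $0$. It is continuous elsewhere by continuity of functional calculus. If $d\ge0$, then $s_1(d)=|s_0(d)|\ge 0$, and so $s_2(d)=\min\{s_1(d),\|d\|\}\ge0$. The section $s$ inherits these properties and is self-adjoint.

In the equivariant case replace $s$ by
$$d\mapsto\int_G\gamma^{-1}\cdot s(\gamma\cdot d)\,d\gamma,$$
with normalized Haar measure. For each $\gamma$ the integrand is a contractive, self-adjoint, positive (and unital) section, hence so is the average. It is continuous by dominated convergence and equivariant by invariance of the measure.
\end{proof}

\section{Cones}

\subsection{Lifting to asymptotic homomorphisms}

The next lemma is the Connes--Higson construction, carried out on the cone rather than on the suspension.

\begin{lemma}\label{substitution}
Let $B$ be separable. There is a $\ast$-homomorphism $\Psi: C(B/I)\to Q$ such that
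$$\Psi(g\otimes q(b))=[g(1-u_t)\,b],\qquad g\in C_0(0,1],\ b\in B.$$
It satisfies $q_t\circ\Psi=ev_1$ for every $t$.
\end{lemma}

\begin{proof}
The algebra $Q$ is an ideal in $C_b([1,\infty),B^+)/C_0([1,\infty),I)$, and the latter contains the positive contraction $v=[1-u_t]$. For $b\in B$ let $\bar b\in Q$ be the class of the constant function. The functions $[u_t,b]$ and $(1-u_t)x$ in (\ref{qc}) take values in $I$ and vanish at infinity, so
$$v\bar b=\bar bv\quad(b\in B),\qquad v\bar x=0\quad(x\in I).$$
By the first identity, $g\otimes b\mapsto g(v)\bar b$ defines a $\ast$-homomorphism $CB\to Q$. By the second it vanishes on $CI$, since $g$ is a uniform limit of polynomials without constant term. So it descends to $\Psi: C(B/I)\to Q$. Finally, $u_t\in I$ gives $q(g(1-u_t)b)=g(1)q(b)$, whence $q_t\circ\Psi=ev_1$.
\end{proof}

\begin{theorem}\label{cones}{\rm (\cite[Section 4.1]{S})}
Let $A$ be a separable C*-algebra, $I$ an ideal in an arbitrary C*-algebra $B$, and $f:CA\to B/I$ a $\ast$-homomorphism. There is an asymptotic homomorphism $f_t:CA\to B$ consisting of contractive positive maps such that $q\circ f_t=f$ for all $t$.
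\end{theorem}

\begin{proof}
Replace $B$ by a separable C*-subalgebra whose image contains $f(CA)$, and $I$ by its intersection with this subalgebra. Define a $\ast$-homomorphism
$$\theta: CA\to C(B/I),\qquad \theta(a)(r)=f(a_r).$$
Every element of a quotient C*-algebra has a representative of the same norm, which can be taken positive if the element is positive. For each $a\in CA$ let $t\mapsto f_t(a)$ be such a representative of $\Psi(\theta(a))\in Q$.

Then $t\mapsto f_t(a)$ is continuous, and each $f_t$ is contractive and positive. As $\Psi\circ\theta$ is a $\ast$-homomorphism, the functions (\ref{defects}) belong to $C_0([1,\infty),I)$. Lastly,
\[q(f_t(a))=q_t(\Psi(\theta(a)))=\theta(a)(1)=f(a).\qedhere\]
\end{proof}

\begin{remark}
The proof does not use Theorem \ref{section}. If the representatives are chosen by means of that theorem, applied to $C_b([1,\infty),B)\to Q$, then the maps $f_t$ are in addition self-adjoint and equicontinuous.
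\end{remark}

\subsection{A completely positive version}\label{cpsection}

It remains to choose the representatives in a completely positive way. Fix a smooth function $w:\mathbb R\to[0,1]$ that vanishes outside $(-1,1)$ and satisfies $\sum_{k\in\mathbb Z}w(x-k)^2=1$. For instance, take a smooth $\eta\ge0$ that is nonzero exactly on $(-1,1)$ and divide it by $(\sum_k\eta(x-k)^2)^{1/2}$. Then
\begin{equation}\label{partition}
w(0)=1,\qquad \sum_{k\ge0}w(x-k)^2=1\quad\text{for } x\ge0.
\end{equation}
For self-adjoint $y$ one has $\|[e^{i\xi y},b]\|\le|\xi|\,\|[y,b]\|$, as is seen by differentiating $e^{i\xi y}be^{-i\xi y}$ in $\xi$. Writing $w(x)=\int\hat w(\xi)e^{i\xi x}d\xi$, we get the familiar bound
\begin{equation}\label{commutator}
\|[w(y),b]\|\le M\|[y,b]\|,\qquad M=\int|\xi\,\hat w(\xi)|\,d\xi<\infty.
\end{equation}

\begin{lemma}\label{sampling}
Let $B$ be separable and put $w_{t,k}=w(tu_t-k)\in B^+$. Then
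$$\beta_t(F)=\sum_{k\ge0}w_{t,k}\,F(1-k/t)\,w_{t,k}$$
defines cpc maps $\beta_t:CB\to B$. For each $F\in CB$ the function $t\mapsto\beta_t(F)$ is continuous and represents $\Psi(q\circ F)$.
\end{lemma}

\begin{proof}
Each summand is continuous in $t$, and only those with $k<t$ can be nonzero. So $\beta_t(F)$ is continuous in $t$. By (\ref{partition}), $\sum_{k\ge 0} w_{t,k}^2=1$, so $\beta_t$ is cpc. Since $u_t\in I$,
$$q(\beta_t(F))=\sum_{k\ge0}w(-k)^2\,q(F(1-k/t))=q(F(1)).$$

Both $[\beta_t(F)]$ and $\Psi(q\circ F)$ are bounded and linear in $F$, so it suffices to compare them for $F=g\otimes b$, where $b$ is one of the $b_j$. We have just seen that $\beta_t(g\otimes b)-g(1-u_t)b$ lies in $I$, and we must show that it tends to $0$. Write
$$\beta_t(g\otimes b)=g_t(u_t)\,b+\sum_{0\le k<t}g(1-k/t)\,w_{t,k}\,[b,w_{t,k}],$$
where $g_t(x)=\sum_{k\ge0}g(1-k/t)\,w(tx-k)^2$. By (\ref{partition}), for $x\in[0,1]$ the number $g_t(x)$ is a convex combination of values $g(1-k/t)$ with $|x-k/t|<1/t$. As $g$ is uniformly continuous, $\|g_t(u_t)-g(1-u_t)\|\to0$. By (\ref{commutator}), the remaining sum has norm at most $(t+1)\,\|g\|\,Mt\,\|[u_t,b]\|$, and this tends to $0$ by (\ref{rate}).
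\end{proof}

\begin{theorem}\label{cp}{\rm (\cite[Section 4.3]{S})}
In the setting of Theorem \ref{cones}, suppose that $f=q\circ\phi$ for a cpc map $\phi:CA\to B$. Then the maps $f_t$ can be chosen cpc.
\end{theorem}

\begin{proof}
Replace $B$ by the separable algebra $C^*(\phi(CA))$, and $I$ by its intersection with this algebra. The map $L:CA\to CB$ given by $L(a)(r)=\phi(a_r)$ is cpc, and $q\circ L(a)=\theta(a)$. Put $f_t=\beta_t\circ L$, that is,
\begin{equation}\label{explicit}
f_t(a)=\sum_{0\le k<t}w(tu_t-k)\,\phi(a_{1-k/t})\,w(tu_t-k).
\end{equation}
By Lemma \ref{sampling} each $f_t$ is cpc, and $t\mapsto f_t(a)$ represents $\Psi(\theta(a))$. As in the proof of Theorem \ref{cones}, it follows that $(f_t)$ is an asymptotic homomorphism lifting $f$.
\end{proof}

As in \cite{S}, one passes at once from cones to contractible algebras.

\begin{corollary}
Theorems \ref{cones} and \ref{cp} hold with any separable contractible C*-algebra $E$ in place of $CA$.
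\end{corollary}

\begin{proof}
A contraction of $E$ is a $\ast$-homomorphism $\kappa:E\to CE$ with $ev_1\circ\kappa=\mathrm{id}_E$. Given $f:E\to B/I$, lift $f\circ ev_1$ and compose the result with $\kappa$. For the second theorem, note that $\phi\circ ev_1$ is a cpc lift of $f\circ ev_1$ whenever $\phi$ is a cpc lift of $f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} W. Arveson, Notes on extensions of C*-algebras, Duke Math. J. 44 (1977), 329--355.

\bibitem{BG} R. G. Bartle and L. M. Graves, Mappings between function spaces, Trans. Amer. Math. Soc. 72 (1952), 400--413.

\bibitem{CH} A. Connes and N. Higson, D\'eformations, morphismes asymptotiques et $K$-th\'eorie bivariante, C. R. Acad. Sci. Paris S\'er. I Math. 311 (1990), 101--106.

\bibitem{FGT} M. Forough, E. Gardella and K. Thomsen, Asymptotic lifting for completely positive maps, arXiv:2103.09176.

\bibitem{K} E. Kirchberg, Central sequences in C*-algebras and strongly purely infinite algebras, in: Operator Algebras: The Abel Symposium 2004, Springer, 2006, 175--231.

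\bibitem{L} T. A. Loring, Lifting Solutions to Perturbing Problems in C*-Algebras, Fields Institute Monographs 8, Amer. Math. Soc., 1997.

\bibitem{LS} T. A. Loring and T. Shulman, Noncommutative semialgebraic sets and associated lifting problems, Trans. Amer. Math. Soc. 364 (2012), 721--744.

\bibitem{MT1} V. Manuilov and K. Thomsen, Asymptotically split extensions and $E$-theory, arXiv:math/9911208.

\bibitem{MT2} V. Manuilov and K. Thomsen, The Connes--Higson construction is an isomorphism, arXiv:math/0004181.

\bibitem{S} T. Shulman, Sections and cones, arXiv:2507.22783.

\bibitem{S2} T. Shulman, Homotopy lifting, asymptotic homomorphisms, and traces, arXiv:2508.00125.

\bibitem{V} D. Voiculescu, A note on quasi-diagonal C*-algebras and homotopy, Duke Math. J. 62 (1991), 267--271.

\end{thebibliography}

\end{document}
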